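\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dec}{\mathrm{Dec}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\score}{score}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}

\begin{document}

\title{A Short Proof of the Capacity Dichotomy for Channels with Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose a sender may divide time as finely as it likes, but every bit it sends is subject to noise and to a delay on the order of one unit of time. Khanna and Sudan determined when such a channel has finite capacity. The capacity is finite if an adversary chooses the delays, or chooses the noise after seeing them. Otherwise, for small enough noise, it is infinite. We give a short proof of both halves of this result, using only the inequalities of Cauchy--Schwarz and Hoeffding. For the finite half, the delay adversary cuts the input into batches of essentially equal expected sum, so all batches can be compared with one fixed distribution. For the infinite half, a telescoping sum lets the receiver estimate Hamming distances as they were before the delays, and then decode to the nearest codeword. This decoder tolerates any fraction of adversarial errors below $1/4$, which is the optimal threshold.
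\end{abstract}

\section{Introduction}

Can one send arbitrarily many bits per second just by signaling faster? The classical answer is no, provided the signal is noisy, bounded in power and limited in bandwidth~\cite{Shannon}. Khanna and Sudan~\cite{KS} asked whether unreliable timing could take the place of the bandwidth limit. Their sender transmits $M$ bits per unit of time, for any $M$ of its choice. A fraction $\eps$ of the bits may be flipped, and each bit is delayed by an amount that does not shrink as $M$ grows. They found that the answer depends on who controls the errors. The rate stays bounded if the delays are adversarial, or if they are random and an adversary sees them before choosing the noise. In the remaining cases every rate can be achieved.

Ivan, Mitzenmacher, Thaler and Yuen~\cite{IMTY} went on to study adversarial delays when colliding bits interfere. For the dichotomy itself, the only proof we know is the original one, and most of its work lies in two cases. In this work we give short arguments for both, and include the remaining cases so that the proof is complete.

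The first case is adversarial delay with random noise. The key idea in~\cite{KS} is to release bits in groups whose expected sums reveal little. Carrying it out involves a family of auxiliary channels, two entropy estimates (one through the Berry--Esseen theorem), and the converse to the coding theorem. We keep the idea but change the adversary, which now closes a batch as soon as its expected sum reaches a fixed threshold. One reference distribution then serves for every batch, and a second moment computation finishes the proof.

The second case is random delay with noise chosen in ignorance of the delay. The receiver in~\cite{KS} decodes one block at a time. Its analysis needs second-order expansions of expected counts, three kinds of bad events, and a separate lemma on how many bits are in transit. Our receiver computes one linear score for each codeword. The score is a sum of independent bounded terms, one per transmitted bit, and its mean is known exactly. A union bound is then enough.

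Some of the ingredients are familiar from other settings. The identity behind our score is a discrete form of the standard inversion formula for exponential deconvolution; see~\cite{Scricciolo} for that statistical problem. In coding, the closest idea we know is that of Chen and Sakai~\cite{CS} for the related grabbag channel. They cancel its geometrically decaying memory by a weighted difference of two histograms, and then decode block by block using a martingale estimate. Other sources are credited where they are used.

\smallskip\noindent
{\bf Organization:} Section~\ref{sec:prelims} recalls the model and states the two theorems. Section~\ref{sec:finite} proves the upper bounds and Section~\ref{sec:infinite} constructs the code. Section~\ref{sec:conclude} comments on the parameters obtained.

\section{Preliminaries, Model, and Results}
\label{sec:prelims}

\subsection{Preliminaries}

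We write $[n]=\{1,\ldots,n\}$, $|x|$ for Hamming weight, and $\dist(x,z)$ for Hamming distance. We use Hoeffding's inequality~\cite{Hoeffding} in the following form. If $U$ is a sum of $n$ independent random variables, each confined to an interval of length $b$, then for every $\delta>0$,
\[
\Pr[U-\E U\ge \delta n]\le e^{-2\delta^2n/b^2}
\qquad\text{and}\qquad
\Pr[U-\E U\le -\delta n]\le e^{-2\delta^2n/b^2}.
\]

\subsection{Channel models}

The model is that of~\cite{KS}. Transmission lasts $T$ units of time, each divided into $M$ slots. Put $n=MT$ and $\mu=1/M$.

\begin{description}
\item[Encoding:] A uniformly random message $m\in\{0,1\}^k$ is mapped to a codeword $X\in\{0,1\}^n$. The rate is $k/T$. We call the bit sent in slot $j$ \emph{packet} $j$.
\item[Noise:] Some packets are flipped, which turns $X$ into $Z\in\{0,1\}^n$. Random noise $N(\eps)^P$ flips each packet independently with probability $\eps$, where $0<\eps<1$. Adversarial noise $N(\eps)^A$ flips any set of at most $\eps n$ packets.
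\item[Delay:] Packet $j$ arrives in slot $j+\Delta(j)$. Adversarial delay $D^A$ picks any values $\Delta(j)\in\{0,\ldots,M\}$. Under random delay $D^P$ the $\Delta(j)$ are independent and have the discrete exponential, or \emph{geometric}, law $\Pr[\Delta(j)=d]=\mu(1-\mu)^d$ for $d\ge0$.\footnote{Starting this law at $d=1$ only shifts the output by one slot and hides $Y_n$. That cannot help the receiver, and our decoder does not use $Y_n$, so both theorems hold under either convention.}
\item[Decoding:] The receiver sees $Y_t=\sum_{j:\,j+\Delta(j)=t}Z_j$ for $t\in[n]$, and \emph{succeeds} if its guess $\Dec(Y)$ equals $m$. Packets that arrive after slot $n$ are not seen.
\end{description}

Adversaries know the code and the transmitted codeword. In the channel $F|G$, the source of error $F$ makes its choices first, and $G$ sees them if it is adversarial. The order is irrelevant when both sources are random or both are adversarial, so there are six distinct channels. The \emph{capacity} is the supremum of the rates at which, for some fixed $M$, the error probability can be made to tend to $0$ as $T\to\infty$.

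\subsection{Results}

\begin{theorem}[Finite Capacity Case]
\label{thm:finite}
For every noise level $\eps>0$, each of the channels $D^A|N(\eps)^A$, $D^P|N(\eps)^A$, $D^A|N(\eps)^P$ and $N(\eps)^P|D^A$ has finite capacity. More precisely, there is a $C=C(\eps)<\infty$, and for every $R>C$ a $\beta>0$, such that for all $M$ and $T$, every code of rate at least $R$ succeeds with probability at most $2e^{-\beta T}$.
\end{theorem}

\begin{theorem}[Infinite Capacity Case]
\label{thm:infinite}
The channel $N(\eps)^A|D^P$ has infinite capacity for $\eps<1/4$, and so does $D^P|N(\eps)^P$ for $\eps<1/2$. More precisely, for every $R$ there is an $M$ such that, for all $T$, some code of rate at least $R$ has error probability at most $e^{-T}$ on every message.
\end{theorem}

These statements contain Theorems 2.1 and 2.2 of~\cite{KS}. There the first asserts that the error is bounded away from $0$, and the second is stated for some positive $\eps$ and proved for $\eps<1/64$.

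Theorem~\ref{thm:finite} follows from Lemmas~\ref{DANA}, \ref{DPNA} and~\ref{DANP}. The last of these also covers $N^P|D^A$, since an adversary who sees the noise may ignore it. Theorem~\ref{thm:infinite} follows from Lemma~\ref{NADP}.

\section{Finite Capacity Regime}
\label{sec:finite}

Once the code and the adversary's strategy are fixed, each message $m$ gives a distribution $W_m$ on outputs. Decoding must fail if all these distributions resemble a single one. The next lemma makes this precise; it is the order-two case of Arimoto's converse~\cite{Arimoto}.

\begin{lemma}
\label{lem:converse}
Let $Q\ge0$ be a function on outputs with $\sum_yQ(y)\le1$, positive wherever some $W_m$ is positive. If
\[
\sum_{y:\,Q(y)>0} \frac{W_m(y)^2}{Q(y)}\le K\qquad\text{for every }m,
\]
then every decoder succeeds with probability at most $\sqrt{K/2^k}$. In particular, this bound holds if all the $W_m$ are mixtures of a common list of at most $K$ distributions.
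\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the success probability is
\[
2^{-k}\sum_y W_{\Dec(y)}(y)
\le 2^{-k}\Big(\sum_y \frac{W_{\Dec(y)}(y)^2}{Q(y)}\Big)^{1/2}
\le 2^{-k}\Big(\sum_m\sum_y \frac{W_m(y)^2}{Q(y)}\Big)^{1/2}
\le\sqrt{K/2^k}.
\]
For the last statement let $Q$ be the average of the list, so that $W_m\le KQ$.
\end{proof}

This settles the fully adversarial channel at once.

\begin{lemma}
\label{DANA}
On $D^A|N(\eps)^A$, every code succeeds with probability at most $\sqrt{(1+1/\eps)^T/2^k}$.
\end{lemma}

\begin{proof}
In each unit of time the adversary rounds the number of ones down to a multiple of $\lceil\eps M\rceil$, using fewer than $\eps M$ flips. It delivers all packets of that unit in its last slot. At most $(1+1/\eps)^T$ outputs are possible, so Lemma~\ref{lem:converse} applies.
\end{proof}

\subsection{Random Delay followed by Adversarial Noise ($D^P|N^A$)}

Here the adversary does the same rounding, and the memorylessness of the delays hides where in an interval a packet was sent. This argument is essentially that of Khanna and Sudan. We streamline it by only ever turning ones into zeros.

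\begin{lemma}
\label{DPNA}
Let $c=\lceil3/\eps\rceil$. On $D^P|N(\eps)^A$, every code succeeds with probability at most
\[
\sqrt{(c+1)^{cT}/2^k}+e^{-2T/c^2}.
\]
\end{lemma}

\begin{proof}
Let $L=\lceil M/c\rceil$ and $h=\lceil M/c^2\rceil$, so that $L\le ch$. Partition $[n]$ into the intervals $\Gamma_i=\{(i-1)L+1,\ldots,iL\}\cap[n]$ for $i\in[cT]$, some of which may be empty. Call a packet $j\in\Gamma_i$ \emph{late} if $j+\Delta(j)\ge iL$, and \emph{early} otherwise.

\medskip\noindent
{\bf Channel action:} The adversary counts the late ones in $\Gamma_i$ and rounds this count down to a multiple $s_i$ of $h$. It keeps the $s_i$ late ones that were sent first, and sets every other packet of $\Gamma_i$ to zero. For the moment we let it do so regardless of its budget.

\medskip\noindent
{\bf Capacity Analysis:} Condition on the message and on the set of late packets. This determines the $s_i$ and the kept packets. The delays remain independent, and by memorylessness each kept packet of $\Gamma_i$ arrives at time $iL$ plus a geometric variable. So the conditional law of $Y$ depends only on $(s_1,\ldots,s_{cT})\in\{0,h,\ldots,ch\}^{cT}$. Hence Lemma~\ref{lem:converse} applies with $K=(c+1)^{cT}$.

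\medskip\noindent
{\bf Error Analysis:} At most $cT(h-1)\le n/c$ late packets are flipped. Packets are early independently, each with probability at most $(L-1)\mu\le1/c$. By Hoeffding's inequality, at most $2n/c$ are early except with probability $e^{-2n/c^2}\le e^{-2T/c^2}$. Outside this exceptional event the plan uses at most $3n/c\le\eps n$ flips. The actual adversary follows the plan when it can afford to, and otherwise does nothing. This adds at most $e^{-2T/c^2}$ to the success probability.
\end{proof}

\subsection{Adversarial Delay followed by Random Noise ($D^A|N^P$)}

\begin{lemma}
\label{DANP}
Let $\eta=\min\{\eps,1-\eps\}$ and $K=(40/\sqrt\eta)^{4T/\eta}$. On $D^A|N(\eps)^P$, every code succeeds with probability at most $\sqrt{K/2^k}$.
\end{lemma}

\noindent
{\bf Proof Idea:} The adversary delivers the packets in batches whose expected sums are all within $1$ of a single number $h=\Theta(\eta M)$. Whatever the codeword, a batch sum is typically within $O(\sqrt h)$ of $h$, and it takes no value with probability above $1/\sqrt{\eta h}$. When we compare it with a fixed distribution of width $\sqrt h$, the two factors of $\sqrt h$ cancel and $M$ drops out.

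\medskip
We first prove the bound on individual probabilities. It is well known, and its sharp constant is found in~\cite{BCV}. The proof below is the usual one for the total influence of a monotone Boolean function~\cite[Chapter~2]{ODonnell}.

\begin{claim}
\label{clm:atom}
If $S$ is a sum of independent Bernoulli variables and has variance $\sigma^2>0$, then $\Pr[S=y]\le1/\sigma$ for every integer $y$.
\end{claim}

\begin{proof}
Write $S=\sum_jZ_j$, $p_j=\E Z_j$ and $S_j=S-Z_j$, and let $\sgn 0=0$. Averaging over $Z_j$ first,
\begin{align*}
\E[(Z_j-p_j)\sgn(S-y)]
&=p_j(1-p_j)\,\E[\sgn(S_j+1-y)-\sgn(S_j-y)]\\
&=p_j(1-p_j)\,\Pr[S_j\in\{y-1,y\}]\ \ge\ p_j(1-p_j)\,\Pr[S=y].
\end{align*}
Summing over $j$ gives $\sigma^2\,\Pr[S=y]\le\E|S-\E S|\le\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{DANP}]
If $M<2/\eta$, there are at most $2^{MT}\le K$ distinct codewords, and Lemma~\ref{lem:converse} applies with no delays at all. So assume $M\ge2/\eta$ and let $h=\lfloor\eta M/2\rfloor$. Then $h\ge1$ and $h\ge\eta M/4$.

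\medskip\noindent
{\bf Delay:} Give packet $j$ the \emph{mass} $p_j=\Pr[Z_j=1\mid X]\in\{\eta,1-\eta\}$, which the adversary can read off the codeword. Scanning from left to right, it closes a batch as soon as the mass of the batch reaches $h$. It delivers the whole batch at the first multiple of $h$ at or after the batch's last packet. Packets left over at the end are delayed by $M$.

A run of packets with mass below $h$ has length below $h/\eta\le M/2$. So a packet in a batch waits less than $M/2+h\le M$ slots, as required, and the leftover packets arrive after slot $n$. Each batch has at least $h$ packets, so different batches arrive in different slots.

\medskip\noindent
{\bf Analysis:} Fix the message. The output vanishes outside the multiples of $h$, which number at most $n/h\le4T/\eta$. The outputs at these multiples are independent, and each is either identically $0$ or the sum $S$ of one batch. Such an $S$ has mean $\sum p_j\in[h,h+1)$ and variance $\sum p_j(1-p_j)\in[\eta h,h+1)$. In particular $\E(S-h)^2\le h+2\le3h$. For integers $y$ define
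\[
q(y)=\frac12\,\mathbf 1[y=0]+\frac1{10}\cdot\frac{\sqrt h}{h+(y-h)^2}.
\]
Comparison with an integral gives $\sum_{d\in\Z}\sqrt h/(h+d^2)\le1+\pi<5$, so $\sum_yq(y)\le1$. By Claim~\ref{clm:atom},
\[
\sum_y\frac{\Pr[S=y]^2}{q(y)}
\le\frac1{\sqrt{\eta h}}\;\E\frac1{q(S)}
\le\frac1{\sqrt{\eta h}}\cdot\frac{10\,(h+3h)}{\sqrt h}
=\frac{40}{\sqrt\eta}.
\]
For an output that is identically $0$, the corresponding sum is $1/q(0)\le2$.

Now let $Q(y_1,\ldots,y_n)=\prod_{t\le n,\ h\mid t}q(y_t)$ on sequences that vanish outside the multiples of $h$, and $Q=0$ elsewhere. This $Q$ does not depend on the message. By independence, $\sum_yW_m(y)^2/Q(y)$ is a product of at most $4T/\eta$ of the sums just bounded, so it is at most $K$. Lemma~\ref{lem:converse} completes the proof.
\end{proof}

\section{Infinite Capacity Regime}
\label{sec:infinite}

We treat the two remaining channels together. Let $\theta=\frac12-2\eps$ for $N(\eps)^A|D^P$, and let $\theta=\frac12-\eps$ for $D^P|N(\eps)^P$.

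\begin{lemma}
\label{NADP}
Suppose $\theta>0$. For every positive integer $R$ there is an $M=O_\eps(R^3)$ such that, for every $T$, some code with $k=RT$ has error probability at most $e^{-T}$ on every message.
\end{lemma}

\noindent
{\bf Proof Idea:} The receiver would like to find the codeword nearest to $Z$. The distance from a given codeword is an affine function of $Z$, so it needs to estimate sums of the form $\sum_jf(j)Z_j$. It does not know when each packet was sent. However, there is a function $w$ of the arrival time whose expectation is exactly $f$ of the sending time. (In continuous time, $w=f-f'$.) If the codewords consist of long runs, then $f$ can be taken to vary slowly, and $w$ is bounded independently of $M$.

\begin{proof}
Fix an integer $c>7/\theta$ and put $B=1+2c^3R$. Let $M=c^3Rh$, where $h$ is the least positive integer for which $M\ge2c^2B^2(R+2)$. Then $M=O_\eps(R^3)$.

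\medskip\noindent
{\bf Sender Protocol:} Let $N=c^2k$. By Hoeffding's inequality, a Hamming ball of radius $(\frac12-\frac1c)N$ covers at most a fraction $e^{-2k}<2^{-k}$ of $\{0,1\}^N$. So Gilbert's greedy procedure~\cite{Gilbert} finds $2^k$ words at pairwise distance at least $(\frac12-\frac1c)N$. Replace each bit by a \emph{block} of $ch$ copies of itself. The resulting codewords have length $Nch=MT=n$ and pairwise distance at least $(\frac12-\frac1c)n$.

\medskip\noindent
{\bf Receiver Protocol:} For each codeword $x$, put $a(j)=1-2x_j$ for $j\in[n]$ and $a(j)=0$ for $j>n$, so that
\begin{equation}
\label{eq:dist}
\dist(x,Z)=|x|+\sum_{j=1}^na(j)Z_j.
\end{equation}
Define
\[
f(j)=\frac{a(j+1)+\cdots+a(j+h)}h,\qquad w(t)=Mf(t)-(M-1)f(t+1).
\]
The receiver outputs the message whose codeword minimizes
\[
\score(x)=|x|+\sum_{t=1}^nw(t)Y_t.
\]

\noindent
{\bf Analysis:} We have $|f|\le1$ and $|f(t)-f(t+1)|\le2/h$, so $|w|\le1+2M/h=B$. Both $f(t)$ and $w(t)$ vanish for $t\ge n$. The reason for our choice of $w$ is the telescoping sum
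\begin{equation}
\label{eq:telescope}
\E\,w(j+\Delta(j))=\sum_{d\ge0}\Big[(1-\mu)^df(j+d)-(1-\mu)^{d+1}f(j+d+1)\Big]=f(j).
\end{equation}

Fix the transmitted codeword $X$. If the noise is adversarial, fix $Z$ as well; it is chosen without knowledge of the delays. In either channel the variables $Z_1,\ldots,Z_n,\Delta(1),\ldots,\Delta(n)$ are now independent. Summing over packets instead of slots,
\[
\score(x)-|x|=\sum_{j=1}^nZ_j\,w(j+\Delta(j)).
\]
This is a sum of $n$ independent terms in $[-B,B]$, and by~\eqref{eq:telescope} its mean is $\sum_jf(j)\,\E Z_j$. We have $f(j)=a(j)$ unless $j$ is among the last $h$ slots of its block. There are $n/c$ such slots, and $|f-a|\le2$ on them. So by~\eqref{eq:dist}, the mean of $\score(x)$ is within $2n/c$ of $\E\dist(x,Z)$. Hoeffding's inequality with $\delta=1/c$ and a union bound now give
\begin{equation}
\label{eq:close}
|\score(x)-\E\dist(x,Z)|\le3n/c\qquad\text{for all codewords }x,
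\end{equation}
except with probability $2^k\cdot2e^{-n/(2c^2B^2)}\le2^{RT+1}e^{-(R+2)T}\le e^{-T}$.

Finally, let $x\ne X$ be a codeword. The gap $\E\dist(x,Z)-\E\dist(X,Z)$ is at least $\dist(x,X)-2\eps n$ for adversarial noise, by the triangle inequality. It equals $(1-2\eps)\dist(x,X)$ for random noise. In both cases it is at least $(\theta-1/c)n>6n/c$. So whenever~\eqref{eq:close} holds, $X$ has a strictly smaller score than every other codeword.
\end{proof}

\section{Conclusions}
\label{sec:conclude}

The proofs suggest a reason for the dichotomy. On slowly varying signals, random delay behaves like an invertible linear filter, and the relative fluctuations around this behavior vanish as $M$ grows. An adversary who controls or sees the delays can round the signal, and rounding cannot be inverted. We end with three remarks on the parameters, none of which is needed for the theorems.

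\begin{description}
\item[Noise thresholds] Neither threshold in Theorem~\ref{thm:infinite} can be raised. Random noise with $\eps=1/2$ makes the output independent of the input. For adversarial noise, recall Plotkin's bound~\cite{Plotkin}: a binary code of length $n$ and distance $d>n/2$ has at most $2d/(2d-n)$ words. So if $\eps>1/4$ and $n$ is large, all but $O_\eps(1)$ codewords can be greedily paired at distance at most $2\lfloor\eps n\rfloor$. The adversary moves both members of each pair to a common midpoint, and the success probability is at most $\frac12+O_\eps(2^{-k})$.

\item[Granularity] Rate $R$ is achieved here with $M=O_\eps(R^3)$, compared with $O(R^5)$ in~\cite{KS}. This amounts to order $M^{-2/3}$ bits per slot, the same order as the capacity of the binary grabbag channel with $M$ balls~\cite{CS}.

\item[What the longer proofs give] The arguments of~\cite{KS} keep two advantages that are not part of the theorem statements. Their bound on the capacity of $D^A|N(\eps)^P$ grows like $\log(1/\eps)$ as $\eps\to0$, while ours grows like $\eps^{-1}\log(1/\eps)$. Their receiver is also efficient whenever the outer decoder is, while ours examines every codeword.
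\end{description}

\end{document}
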